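\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPn}{\mathrm{BP}\langle n\rangle}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HB}{\mathcal{H}}
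\newcommand{\can}{\mathrm{can}}
\newcommand{\s}{\mathsf{s}}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Redshift and multiplication by cells, traces, and transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hahn and Wilson that $\BPn$ admits an $\E_3$-$\BP$-algebra structure, and that algebraic $K$-theory raises the fp-type of this ring by exactly one. The multiplication is built by attaching odd cells to $\BP$. The Segal conjecture is reduced to the case of $\Fp$ by cyclic invariance of traces, and canonical vanishing comes from a single circle transfer.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main result of \cite{hw}:

\begin{thm*}[Hahn--Wilson]
Let $p$ be a prime and $n\ge 0$. Then $\BPn$ can be made into an $\E_3$-$\BP$-algebra. For this ring, $\K(\BPn^\wedge_p)^\wedge_p$ has fp-type $n+1$, and its cohomology is a finitely presented module over the mod $p$ Steenrod algebra.
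\end{thm*}

The original proof has three difficult parts: the multiplication, the Segal conjecture, and canonical vanishing. We replace each by a new and more elementary argument.

\subsection*{Earlier Proofs}

Call a spectrum \emph{$\pi$-finite} if the direct sum of its homotopy groups is finite. Following Mahowald and Rezk \cite{mr}, a bounded below $p$-complete spectrum $X$ has \emph{fp-type $m$} if the $p$-local finite complexes $F$ for which $F\otimes X$ is $\pi$-finite are exactly those of type at least $m+1$. Ausoni and Rognes predicted that algebraic $K$-theory raises the fp-type of suitable rings by one, and they verified this for the Adams summand at $p\ge 5$ \cite{aur}.

Hahn and Wilson construct their multiplication by induction on the height. They deform $\BPn$ over the rings $\MU[y]/(y^k)$, which requires computing enveloping algebras and $\E_3$-cotangent complexes. They prove the Segal conjecture by passing to the associated graded of the Adams filtration and studying graded polynomial rings. They prove canonical vanishing by descent from $\THH(\BPn/\MU)$, which lets them locate a $v_{n+1}$-self map in a homotopy fixed point spectral sequence.

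More recently, Angelini-Knoll \cite{ak} used the motivic filtration of \cite{hrw} to compute the syntomic cohomology of every $\E_1$-$\MU$-algebra form of $\BPn$. This gives a second proof of redshift. It covers more rings than Theorem \ref{thm:redshift} below and gives finer information, but it does not construct the multiplication. Cranford \cite{cranford} realizes $\BP\langle 0\rangle$ as an $\E_3$-$\MU_{(p)}$-Thom spectrum. We know of no second construction of the multiplication at all heights.

\subsection*{Main Results}

An $\E_3$-$\BP$-algebra $R$ is a \emph{form of $\BPn$} if the composite $\Zp[v_1,\dots,v_n]\subseteq\BP_*\to\pi_*R$ is an isomorphism. In that case we can correct each $v_i$ with $i>n$ by a polynomial in $v_1,\dots,v_n$ so that it maps to zero. Multiplying together extensions $\BP/v_i\to R$ of the unit then gives an equivalence $\BP/(v_{n+1},v_{n+2},\dots)\simeq R$ of $\BP$-modules. So these are exactly the algebras in the Multiplication and Redshift Theorems of \cite{hw}.

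\begin{thm}[Multiplication]\label{thm:mult}
For every $p$ and $n\ge0$ there is an $\E_3$-$\BP$-algebra form of $\BPn$.
\end{thm}

We start with $\BP$ and attach $\E_3$-cells until the quotient by $(p,v_1,\dots,v_n)$ becomes $\Fp$. The only thing to check is that we are never asked to kill a class of odd degree.

\begin{thm}[Redshift]\label{thm:redshift}
Let $R$ be any $\E_3$-$\BP$-algebra form of $\BPn$. Then $\K(R^\wedge_p)^\wedge_p$ has fp-type $n+1$, and its cohomology is finitely presented over the Steenrod algebra.
\end{thm}

\begin{cor}
For $A=R$ and for $A=R^\wedge_p$, the fiber of $\K(A)_{(p)}\to L^f_{n+1}\K(A)_{(p)}$ is bounded above.
\end{cor}

We follow Hahn and Wilson in deducing Theorem \ref{thm:redshift} from three statements about $\THH$. In each, $R$ is as in Theorem \ref{thm:redshift}.

\begin{thm}[Segal Conjecture]\label{thm:segal}
If $F$ is a finite complex of type at least $n+1$, then the Frobenius $F\otimes\THH(R)\to F\otimes\THH(R)^{tC_p}$ has bounded above fiber.
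\end{thm}

The point is that the equivalence $\THH(R;\Fp)\simeq\THH(\Fp;\Fp\otimes_R\Fp)$ respects the Frobenius, and $\Fp\otimes_R\Fp$ is $\pi$-finite. The proof uses only the $\E_1$-structure of $R$ and no spectral sequence.

\begin{thm}[Canonical Vanishing]\label{thm:canvan}
There is a finite complex $F$ of type $n+2$ such that $X=F\otimes\THH(R)$ has an $S^1$-equivariant self-map $z:\Sigma^{2p^{n+1}}X\to X$ whose cofiber is $\pi$-finite and which induces zero on $\pi_*X^{tS^1}$.
\end{thm}

It follows at once that $\can:\pi_*X^{hS^1}\to\pi_*X^{tS^1}$ is zero in large degrees. The map $z$ is the circle transfer of a class in $\pi_*(\End(F)\otimes R)$. This makes its vanishing on the Tate construction automatic, and its cofiber can be analyzed in ordinary homology.

\begin{thm}[Detection]\label{thm:detect}
The ring spectrum $\THH(R/\MU)^{hS^1}$ is not $K(n+1)$-acyclic.
\end{thm}

\subsection*{Remarks on the Proofs}

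No result of \cite{hw} is assumed. We do borrow three short arguments from that paper, and give them in full. They are the reduction in \S\ref{sec:reduction}, the proof of Lemma \ref{lem:poly} (attributed there to a referee), and the proof of Theorem \ref{thm:detect} (whose key step is a variant of an argument attributed there to Rognes). The new steps also have antecedents.

The construction in \S\ref{sec:mult} is in the spirit of Priddy's cellular construction of $\BP$ \cite{priddy}. Iterated bar spectral sequences are the main tool of Basterra and Mandell's work on $\BP$ \cite{bm13}. The importance of the polynomiality of $\pi_*\THH(\Fp/\MU)$ for $\E_3$-structures is a discovery of \cite{hw}, and the Hopf algebra structure on this ring is also used in \cite{cranford}.

The equivalence $\THH(R;\Fp)\simeq\THH(\Fp;\Fp\otimes_R\Fp)$ is an established tool for computing homotopy groups; see for example \cite{hyslop}. The Frobenius with coefficients comes from \cite{lm,clmpz,kmn}. What we add in \S\ref{sec:segal} is to use the two together.

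Behind \S\ref{sec:canvan} is the differential $d^2\bar\tau_{n+1}=t\,\sigma\bar\tau_{n+1}$ in the homological spectral sequence of Bruner and Rognes \cite{br}. It was applied to the Morava $K$-theory of $\TC(\BPn)$ in \cite{aks}, and has a motivic counterpart in \cite{akhw}. We use a finite complex to realize it in homotopy. The map $z$ plays a role like that of the B\"okstedt classes of \cite{bhls}.

\subsubsection*{Conventions and notation}
\begin{itemize}
\item We fix $p$ and $n\ge0$, and set $v_0=p$ and $I=(v_0,\dots,v_n)$. Finite complexes are $p$-local.
\item We write $H_*$ and $H^*$ for mod $p$ homology and cohomology, and $\mathcal A$ for the Steenrod algebra. A spectrum is \emph{even} if its odd homotopy groups vanish.
\item $\TC$ always means $p$-complete topological cyclic homology.
\item From \S\ref{sec:reduction} on, $R$ is a fixed $\E_3$-$\BP$-algebra form of $\BPn$, and the $v_i$ with $i>n$ are chosen to map to zero in $\pi_*R$.
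\end{itemize}

\section{The Multiplication Theorem}\label{sec:mult}

\subsection{Outline of the Proof}

We want an $\E_3$-$\BP$-algebra $R$ with $R/I\simeq\Fp$. Suppose that $A$ is an approximation, and that the lowest positive-degree homotopy group of $A/I$ is in even degree $d$. Its classes lift to $A$, and we kill a basis with $(d+1)$-cells. We must show that the result has no homotopy in degree $d+1$ modulo $I$. We will see that such a class would survive three bar constructions, and that it would come from $A$. This is impossible, because the threefold bar construction counts $\E_3$-cells and $A$ has none in that dimension.

\subsection{Background: Modules over $\BP$}

\begin{recollection}\label{rec:bp}
Basterra and Mandell \cite{bm13} prove that $\BP$ is an $\E_4$-ring, and that there are $\E_4$-ring maps $\BP\to\MU_{(p)}\to\BP$ whose composite is the identity. In particular $\BP$-modules form an $\E_3$-monoidal category. Base change along the $\E_4$-map $\BP\to\Fp$ is $\E_3$-monoidal and preserves colimits.
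\end{recollection}

\begin{notation}
For a $\BP$-module $M$, put
\[
\overline M=\Fp\otimes_\BP M,\qquad \HB_*M=\pi_*\overline M,\qquad M/I=\BP/v_0\otimes_\BP\cdots\otimes_\BP\BP/v_n\otimes_\BP M .
\]
Since $\pi_1(\BP/p)=0$, the identity of $\BP/p$ is killed by $p$, so $\pi_*(M/I)$ is an $\Fp$-vector space. From $\Fp\simeq\BP/(v_0,v_1,\dots)$ we get
\[
\Lambda:=\HB_*\Fp=\Lambda(\tau_0,\tau_1,\dots),\qquad |\tau_i|=2p^i-1,
\]
where $\tau_i$ is the image of the top class of $\HB_*(\BP/v_i)$. (At $p=2$ the square of $\tau_i$ lies in a zero group.) Let $q:\Lambda\to\Lambda'=\Lambda/(\tau_0,\dots,\tau_n)$ be the quotient map.
\end{notation}

\begin{lemma}\label{lem:nakayama}
Let $M$ be a connective $\BP$-module whose homotopy groups are finitely generated over $\Zp$, and let $d$ be even. If $\pi_i(M/I)=0$ for all odd $i<d$, then $\pi_dM\to\pi_d(M/I)$ is onto. If $M/I$ is even, then $M$ is even and $v_0,\dots,v_n$ is a regular sequence on $\pi_*M$ with quotient $\pi_*(M/I)$.
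\end{lemma}

\begin{proof}
We treat one element $v=v_j$ at a time. Suppose that $\pi_i(N/v)=0$ for odd $i<d$. Then $v:\pi_{i-|v|}N\to\pi_iN$ is onto for these $i$. Hence $\pi_iN=0$ for odd $i<d$, by induction on $i$ if $|v|>0$ and by Nakayama's lemma if $v=p$. The long exact sequence now shows that $\pi_dN\to\pi_d(N/v)$ is onto. If $N/v$ is even, then so is $N$, and the long exact sequence shows that $v$ is injective on $\pi_*N$.
\end{proof}

\subsection{Background: Cells and Bar Constructions}

\begin{recollection}\label{rec:cells}
Let $A$ be an $\E_3$-$\BP$-algebra and let $a_1,\dots,a_r\in\pi_dA$, with $d\ge2$. The algebra obtained by \emph{attaching $(d+1)$-cells} along these classes is the pushout $A'$ of
\[
\BP\longleftarrow\mathrm{Free}_{\E_3}\big((\Sigma^d\BP)^{\oplus r}\big)\longrightarrow A .
\]
A \emph{cell algebra} is one obtained from $\BP$ by finitely many such steps. We use two standard facts.
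\begin{enumerate}[(i)]
\item A cell algebra $A$ is connective, its homotopy groups are finitely generated over $\Zp$, and $\pi_0A=\Zp$. Truncation gives an algebra map $A\to\Fp$.
\item If $A$ is a cell algebra, the cofiber $A'/A$ of underlying modules is $(d+1)$-connective. The group $\pi_{d+1}(A'/A)$ is free over $\Zp$ on the $r$ new cells, and their boundaries are $a_1,\dots,a_r$.
\end{enumerate}
Both can be checked after base change to $\Zp$, and are read off from the filtration of $A'$ by the number of new cells used \cite[\S6]{gkrw}. Its $j$th layer is $j(d+1)$-connective. Its first layer is a sum of $r$ shifted copies of the enveloping algebra of $A$, which has $\pi_0=\Zp$.
\end{recollection}

\begin{recollection}\label{rec:bar}
An $\E_m$-$\Fp$-algebra $C$ is \emph{connected} if it is connective with $\pi_0C=\Fp$. Then $C$ is uniquely augmented, and for $m\ge1$ the bar construction $\Br C=\Fp\otimes_C\Fp$ is a connected $\E_{m-1}$-algebra. We use the following facts; see \cite{bm11} and \cite[\S3]{bm13}.
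\begin{enumerate}[(i)]
\item There is a natural spectral sequence
\[
E^2_{a,b}=\Tor^{\pi_*C}_{a,b}(\Fp,\Fp)\Rightarrow\pi_{a+b}\Br C,\qquad d^r:E^r_{a,b}\to E^r_{a-r,b+r-1},
\]
which is multiplicative if $m\ge2$. The line $a=1$ is the space of indecomposables of $\pi_*C$. The resulting \emph{suspension} $\s:\pi_bC\to\pi_{b+1}\Br C$, for $b>0$, is natural and kills decomposables.
\item If $m\ge3$, then $\pi_*\Br C$ is naturally a graded commutative Hopf algebra. The coproduct is induced by $\Fp\otimes_CC\otimes_C\Fp\to\Fp\otimes_C\Fp\otimes_C\Fp$.
\item If $m=3$, the reduced part of $\Br^3C$ is the threefold suspension of the derived $\E_3$-indecomposables of $C$ \cite[Theorem 1.3]{bm11}. It therefore preserves pushouts and sends the free algebra on $V$ to $\Sigma^3V$. In particular, if $A$ is a cell algebra whose cells have dimension at most $d$, then $\pi_i\Br^3\overline A=0$ for $i>d+3$.
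\end{enumerate}
\end{recollection}

\subsection{Suspending Three Times}

We start with the one computation that we need. Recall B\"okstedt's theorem that $\pi_*\THH(\Fp)=\Fp[\mu_0]$ with $|\mu_0|=2$.

\begin{lemma}\label{lem:poly}
The ring $\pi_*\THH(\Fp/\MU)$ is polynomial on even generators, one of which is $\mu_0$. The ring $\Gamma:=\pi_*\Br(\Fp\otimes_\BP\Fp)$ is an integral domain concentrated in even degrees.
\end{lemma}

\begin{proof}
On augmented $\E_\infty$-$\Fp$-algebras, $\Br$ is the categorical suspension, so it preserves pushouts. Apply it to $\Fp\otimes_\MU\Fp\simeq\Fp\otimes_{\Fp\otimes\MU}(\Fp\otimes\Fp)$ to get
\[
\THH(\Fp/\MU)=\Br(\Fp\otimes_\MU\Fp)\simeq\Fp\otimes_{\Br(\Fp\otimes\MU)}\THH(\Fp).
\]
Base change along $\THH(\Fp)\to\Fp$ and the Thom isomorphism then give
\[
\THH(\Fp/\MU)/\mu_0\simeq\Br^2(\Fp\otimes\MU)\simeq\Fp\otimes\mathrm{BSU}_+ .
\]
The ring $H_*\mathrm{BSU}$ is polynomial on even generators. As in Lemma \ref{lem:nakayama}, it follows that $\THH(\Fp/\MU)$ is even and that $\mu_0$ is a nonzerodivisor with polynomial quotient. This proves the first claim. By Recollection \ref{rec:bp}, $\Gamma$ is a retract of this ring.
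\end{proof}

\begin{definition}
A connected graded $\Fp$-algebra is \emph{exterior through degree $N$} if its quotient by the elements of degree greater than $N$ is isomorphic to the same quotient of an exterior algebra on odd generators. We define \emph{polynomial through degree $N$} in the same way, using polynomial algebras on even generators.
\end{definition}

\begin{lemma}\label{lem:range}
Let $C$ be a connected $\E_m$-$\Fp$-algebra. Suppose that either
\begin{enumerate}[{\rm(a)}]
\item $m\ge1$ and $\pi_*C$ is exterior through degree $N$, or
\item $m\ge2$ and $\pi_*C$ is polynomial through degree $N$.
\end{enumerate}
Then the bar spectral sequence has $E^2=E^\infty$ in total degrees at most $N+1$. In particular, $\s$ is injective on the indecomposables of degree at most $N$. In case {\rm(b)}, $\pi_*\Br C$ is exterior through degree $N+1$, on the suspensions of the polynomial generators.
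\end{lemma}

\begin{proof}
The line $a=0$ consists of the unit and receives no differentials. The other differentials entering or leaving total degrees at most $N+1$ have both source and target in the region $b\le N$. In that region, $E^2$ agrees with $\Tor$ over the exterior or polynomial algebra. In case (a) this is a divided power algebra on classes of even total degree, so the differentials vanish. In case (b) it is an exterior algebra generated on the line $a=1$, so they vanish by multiplicativity.

In case (b), let $x$ and $y$ be polynomial generators. Through degree $N+1$, the elements $(\s x)^2$ and $\s x\,\s y+\s y\,\s x$ lie in filtration $1$, since they vanish in $E^\infty_{2,*}$. They have positive even degree, whereas $E^\infty_{1,*}$ is concentrated in odd total degrees in this range. So they are zero, and the last claim follows.
\end{proof}

\begin{proposition}\label{prop:key}
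Let $d\ge2p^n$ be even, and let $f:C\to\Fp\otimes_\BP\Fp$ be a map of connected $\E_3$-$\Fp$-algebras. Suppose that $qf_*:\pi_*C\to\Lambda'$ is bijective in degrees at most $d$ and surjective in degree $d+1$. Let $G$ be its kernel in degree $d+1$. Then
\[
\s^3:G\to\pi_{d+4}\Br^3C
\]
is injective.
\end{proposition}

\begin{proof}
Choose lifts $x_i\in\pi_*C$ of those $\tau_i\in\Lambda'$ that have degree at most $d+1$. The relations defining an exterior algebra have even degree, so those in our range lie in degrees at most $d$, where $qf_*$ is bijective. Hence $\pi_*C$ is exterior through degree $d+1$, on the $x_i$ and a basis of $G$.

Let $P=\pi_*\Br C$. By Lemma \ref{lem:range}(a), the associated graded of $P$ through degree $d+2$ is
\[
\Tor^{\Lambda(x_i)}(\Fp,\Fp)\oplus\s G ,
\]
and $\s$ is injective on $G$. We claim that, through degree $d+2$, the kernel of the map $g:P\to\Gamma$ induced by $f$ is exactly $\s G$.

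The elements of $f_*G$ lie in the ideal $(\tau_0,\dots,\tau_n)$ and have degree $d+1>|\tau_n|$. They are therefore decomposable, so $g(\s G)=0$. On the other hand, the bar spectral sequence for $\Gamma$ collapses at $\Tor^\Lambda(\Fp,\Fp)$. In our range, $\Tor^{\Lambda(x_i)}(\Fp,\Fp)$ injects into this group, because the further map to $\Tor^{\Lambda'}(\Fp,\Fp)$ makes the composite an isomorphism. So $P/\s G\to\Gamma$ is injective on associated gradeds in this range, which proves the claim.

The image of $g$ is a connected commutative Hopf algebra of finite type over $\Fp$. By Borel's theorem \cite[Theorem 7.11]{mm}, it is a tensor product of algebras with one generator. By Lemma \ref{lem:poly} it is an even domain, so it is polynomial. Lifting its generators to $P$, we find that $P$ is polynomial through degree $d+2$, with a basis of $\s G$ among the generators.

Now apply Lemma \ref{lem:range}(b) to the $\E_2$-algebra $\Br C$. It shows that $\pi_*\Br^2C$ is exterior through degree $d+3$, and that $\s^2$ embeds $G$ in its indecomposables. Lemma \ref{lem:range}(a), applied to the $\E_1$-algebra $\Br^2C$, finishes the proof.
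\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}}

For even $d$, call a cell algebra $A$ \emph{$d$-good} if its cells have dimension less than $d$ and $\pi_i(A/I)=0$ for $0<i<d$.

\begin{proposition}\label{prop:step}
Let $d\ge2p^n$ be even and let $A$ be $d$-good. Then one can attach $(d+1)$-cells to $A$ so as to obtain a $(d+2)$-good algebra $A'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:nakayama}, we may lift a basis of $\pi_d(A/I)$ to $\pi_dA$. Let $A'$ be obtained by attaching cells along these lifts. By Recollection \ref{rec:cells}(ii), the boundary map $\pi_{d+1}((A'/A)/I)\to\pi_d(A/I)$ is an isomorphism. Hence $\pi_i(A'/I)=0$ for $0<i\le d$, and
\begin{equation}\label{eq:onto}
\pi_{d+1}(A/I)\to\pi_{d+1}(A'/I)\quad\text{is onto.}
\end{equation}
It remains to show that $\pi_{d+1}(A'/I)=0$.

Let $f:\overline{A'}\to\Fp\otimes_\BP\Fp$ be induced by $A'\to\Fp$. Multiplying $A'\to\Fp$ with the unital maps $\BP/v_i\to\Fp$ gives a map $A'/I\to\Fp$. Its fiber is $(d+1)$-connective, with bottom homotopy group $\pi_{d+1}(A'/I)$. On $\HB_*$ it induces
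\[
\psi:\Lambda(\tau_0,\dots,\tau_n)\otimes\HB_*A'\to\Lambda,\qquad x\otimes y\mapsto x\cdot f_*(y).
\]
Thus $\psi$ is bijective in degrees at most $d$ and surjective in degree $d+1$. It is also surjective in degree $d+2$, since its image is a subalgebra and $\Lambda$ has no generator in that even degree. So the long exact sequence shows that the Hurewicz map identifies $\pi_{d+1}(A'/I)$ with the kernel of $\psi$ in degree $d+1$.

Now $\psi$ is a map of free $\Lambda(\tau_0,\dots,\tau_n)$-modules, so it is split surjective through degree $d+2$. Its reduction modulo $(\tau_0,\dots,\tau_n)$ is $qf_*$. Therefore $f$ satisfies the hypotheses of Proposition \ref{prop:key}, and the composite
\[
\pi_{d+1}(A'/I)\longrightarrow\HB_{d+1}(A'/I)\longrightarrow\HB_{d+1}A'
\]
of the Hurewicz map with this reduction is an isomorphism onto the group $G$ of that proposition.

This composite is natural in the module $A'$. By \eqref{eq:onto}, every element of $G$ therefore comes from $\HB_{d+1}A$. But $\pi_{d+4}\Br^3\overline A=0$ by Recollection \ref{rec:bar}(iii). So $\s^3G=0$, and Proposition \ref{prop:key} gives $G=0$.
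\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The algebra $\BP$ is $d$-good for $d=2p^{n+1}-2\ge2p^n$. Apply Proposition \ref{prop:step} repeatedly, and let $R$ be the colimit. Each homotopy group stabilizes along the sequence, so the homotopy groups of $R$ are finitely generated, and $R/I\simeq\Fp$. By Lemma \ref{lem:nakayama}, the sequence $p,v_1,\dots,v_n$ is regular on $\pi_*R$ with quotient $\Fp\cdot1$. Hence $\pi_*R$ is the free $\Zp[v_1,\dots,v_n]$-module on $1$.
\end{proof}

\section{From $\THH$ to Lichtenbaum--Quillen}\label{sec:reduction}

In this section we deduce Theorem \ref{thm:redshift} and its corollary from Theorems \ref{thm:segal}, \ref{thm:canvan} and \ref{thm:detect}. Those are proved in the remaining sections.

\subsection{Background: Finite Complexes}

\begin{recollection}\label{rec:fp}
Let $X$ be bounded below and $p$-complete. The finite complexes $F$ with $F\otimes X$ $\pi$-finite form a thick subcategory. If it contains one complex of type $m$, then it contains all complexes of type at least $m$ \cite{hs}. If it is nonzero, then $H^*X$ is finitely presented over $\mathcal A$ \cite[Proposition 3.2]{mr}. If $X$ has fp-type $m$, then the fiber of $X\to L_m^fX$ is bounded above, because its Brown--Comenetz dual is bounded below \cite[Theorem 8.2]{mr}.
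\end{recollection}

\begin{recollection}\label{rec:smith}
Let $E(r)\subseteq\mathcal A$ be the exterior algebra on the Milnor primitives $Q_0,\dots,Q_r$. For each $r\ge0$ there is a finite complex of type exactly $r+1$ whose cohomology is free over $E(r)$. This is due to Mitchell \cite{mitchell}; one may also use J.~Smith's complexes \cite[\S6.4]{rav92}.
\end{recollection}

\begin{lemma}\label{lem:em}
Let $M=\BP/(v_{r+1},v_{r+2},\dots)$, for any choice of generators. Then $H^*M\cong\mathcal A\otimes_{E(r)}\Fp$. If $Y$ is a finite complex with $H^*Y$ free over $E(r)$, then $Y\otimes M$ is a finite sum of shifts of $\Fp$.
\end{lemma}

\begin{proof}
Each $v_i$ has zero mod $p$ Hurewicz image, so it acts by zero on the homology of any $\BP$-module. Since $M/(v_0,\dots,v_r)\simeq\Fp$, it follows that $\mathcal A\to H^*M$ is onto and that $H^*M$ has the Poincar\'e series of $\mathcal A\otimes_{E(r)}\Fp$. This map kills $Q_0,\dots,Q_r$, since $M$ agrees with $\BP$ in the relevant degrees. That proves the first claim. Hence $H^*(Y\otimes M)\cong\mathcal A\otimes_{E(r)}H^*Y$ is free over $\mathcal A$ on a finite basis. Such a basis gives the required equivalence.
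\end{proof}

\subsection{Background: Trace Methods}

\begin{recollection}\label{rec:tc}
Let $F$ be a finite complex of positive type and put $X=F\otimes\THH(R)$. By \cite[\S II.4]{ns}, there is an equivalence $X^{tS^1}\simeq(X^{tC_p})^{hS^1}$ and a fiber sequence
\[
F\otimes\TC(R)\longrightarrow X^{hS^1}\xrightarrow{\ \varphi^{hS^1}-\can\ }X^{tS^1}.
\]
For a connective ring $A$, the cofiber of the trace $\K(A)^\wedge_p\to\TC(A)$ is unchanged when $A$ is replaced by $\pi_0A$ \cite[Chapter VII]{dgm}. For $A=\mathbb Z_p$ this cofiber is $\Sigma^{-1}\mathbb Z_p$ \cite{hm}. Since $\TC(R)\simeq\TC(R^\wedge_p)$, we obtain a cofiber sequence
\begin{equation}\label{eq:ktc}
\K(R^\wedge_p)^\wedge_p\to\TC(R)\to\Sigma^{-1}\mathbb Z_p .
\end{equation}
\end{recollection}

\subsection{Proof of Theorem \ref{thm:redshift}}

\begin{proof}[Proof of Theorem \ref{thm:redshift}]
Take $F$, $X$ and $z$ as in Theorem \ref{thm:canvan}. Then $\pi_*X^{tS^1}$ injects into $\pi_*(X/z)^{tS^1}$. Since $X/z$ is $\pi$-finite, $(X/z)^{hS^1}$ is bounded above and $(X/z)^{tS^1}$ has finite homotopy groups. By naturality, $\can$ is zero on $\pi_iX^{hS^1}$ for $i\gg0$, and each $\pi_iX^{tS^1}$ is finite.

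By Theorem \ref{thm:segal}, $\varphi^{hS^1}$ is an isomorphism on $\pi_i$ for $i\gg0$. So the same is true of $\varphi^{hS^1}-\can$, and $F\otimes\TC(R)$ is bounded above.

As $X$ is bounded below and $X/z$ is $\pi$-finite, each $\pi_iX$ is finite, and so is each $\pi_iX_{hS^1}$. The norm sequence $\Sigma X_{hS^1}\to X^{hS^1}\to X^{tS^1}$ shows that each $\pi_iX^{hS^1}$ is finite. So $F\otimes\TC(R)$ has finite homotopy groups. By \eqref{eq:ktc} and the connectivity of $K$-theory, $F\otimes\K(R^\wedge_p)^\wedge_p$ is $\pi$-finite. Recollection \ref{rec:fp} now shows that the cohomology is finitely presented and that the fp-type is at most $n+1$.

Suppose that $F'\otimes\K(R^\wedge_p)^\wedge_p$ were $\pi$-finite for some $F'$ of type at most $n+1$. This spectrum would be $K(n+1)$-acyclic, while $F'$ is not. By the K\"unneth formula and \eqref{eq:ktc}, $\TC(R)$ would be $K(n+1)$-acyclic. But there are ring maps
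\[
\TC(R)\to(\THH(R)^{hS^1})^\wedge_p\to(\THH(R/\MU)^{hS^1})^\wedge_p ,
\]
and this contradicts Theorem \ref{thm:detect}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\mathcal L$ be the thick subcategory of spectra $X$ for which the fiber of $X_{(p)}\to L^f_{n+1}X_{(p)}$ is bounded above. It contains all rational spectra, so $X\in\mathcal L$ if and only if $X^\wedge_p\in\mathcal L$. Bounded above $p$-torsion spectra are $L^f_{n+1}$-acyclic. So $\mathcal L$ also contains each $X$ for which the fiber of $X_{(p)}\to L^f_mX_{(p)}$ is bounded above for some $m\le n+1$.

By Theorem \ref{thm:redshift}, Recollection \ref{rec:fp} and \eqref{eq:ktc}, $\mathcal L$ contains $\K(R^\wedge_p)$ and $\TC(R)$. By the case $n=0$ it contains $\TC(\Zp)$. The Lichtenbaum--Quillen conjecture, proved by Rost and Voevodsky \cite{voe03,voe11}, says that the fiber of $\K(\Zp)_{(p)}\to L_1^f\K(\Zp)_{(p)}$ is bounded above \cite[\S4]{wald}. So $\mathcal L$ contains $\K(\Zp)$. The trace has the same cofiber for $R$ and for $\Zp$, and hence $\K(R)\in\mathcal L$.
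\end{proof}

\section{The Segal Conjecture}\label{sec:segal}

\subsection{Background: The Frobenius with Coefficients}

Let $A$ be an $\E_1$-ring and $M$ an $A$-bimodule. There is a natural map
\[
\varphi_M:\THH(A;M)\to\THH(A;M^{\otimes_Ap})^{tC_p},
\]
which for $M=A$ is the cyclotomic Frobenius; see \cite[Theorem D]{kmn}. We recall a point-set construction, in which the symmetry that we need is visible.

\begin{construction}
Model rings and bimodules by orthogonal spectra, with cofibrant rings and with bimodules that are cofibrant as spectra. Let $U(A;M)$ be the realization of the simplicial orthogonal $C_p$-spectrum
\[
[j]\mapsto(M\wedge A^{\wedge j})^{\wedge p}.
\]
Here the $p(j+1)$ factors are placed around a circle, $C_p$ acts by rotation, and each face map multiplies $p$ evenly spaced pairs of adjacent factors. This is the $p$-fold topological Hochschild homology of \cite{lm,clmpz}. Its underlying spectrum is $\THH(A;M^{\otimes_Ap})$. The norm diagonal, applied in each simplicial degree, gives a natural equivalence $\THH(A;M)\simeq\Phi^{C_p}U(A;M)$ \cite{clmpz}. The map $\varphi_M$ is then the canonical map
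\[
\Phi^{C_p}U(A;M)\to U(A;M)^{tC_p}.
\]
For $M=A$, the object $U(A;A)$ is the edgewise subdivision of the cyclic bar construction, and we recover the cyclotomic Frobenius; see \cite[\S4]{abghlm}, \cite{dmpsw} and \cite[\S III.6]{ns}.

We write $D(A;M)$ for the fiber of $\varphi_M$. It depends only on the genuine $C_p$-spectrum $U(A;M)$.
\end{construction}

\begin{lemma}\label{lem:trace}
\begin{enumerate}[{\rm(i)}]
\item The functor $D(A;-)$ is exact.
\item If $M$ is an $(A,A')$-bimodule and $N$ is an $(A',A)$-bimodule, then
\[
D(A;M\otimes_{A'}N)\simeq D(A';N\otimes_AM).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functor $\THH(A;-)$ is exact. For the target of $\varphi_M$ we argue as in \cite[Proposition III.1.1]{ns}. The functor $\THH(A;M_1\otimes_A\cdots\otimes_AM_p)$ is exact in each variable and compatible with cyclic permutations. So a cofiber sequence $M'\to M\to M''$ gives a finite filtration of $U(A;M)$, as a spectrum with $C_p$-action, whose layers are sums indexed by words of length $p$ in $M'$ and $M''$. The first and last layers are $U(A;M')$ and $U(A;M'')$. The group $C_p$ permutes the nonconstant words freely, so the other layers are induced and have zero Tate construction.

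(ii) Model the relative tensor products by two-sided bar constructions. Then both $U(A;M\otimes_{A'}N)$ and $U(A';N\otimes_AM)$ are realizations of the bisimplicial $C_p$-spectrum
\[
([i],[j])\mapsto\big(M\wedge(A')^{\wedge i}\wedge N\wedge A^{\wedge j}\big)^{\wedge p}.
\]
For the first we list the factors around the circle starting from a copy of $M$, and for the second we start from the next copy of $N$. This relabelling commutes with rotation, so the two are isomorphic as orthogonal $C_p$-spectra.
\end{proof}

\subsection{Proof of Theorem \ref{thm:segal}}

The only input is that $\THH(\Fp)\to\THH(\Fp)^{tC_p}$ is a connective cover; see \cite[Proposition 5.3]{hm} or \cite[\S IV.4]{ns}. In particular $D(\Fp;\Fp)$ is bounded above.

\begin{theorem}\label{thm:general-segal}
Let $A$ be a connective $\E_1$-ring with $\pi_0A=\Zp$, and suppose that $\Fp\otimes_A\Fp$ is $\pi$-finite. Then $D(A;M)$ is bounded above for every $\pi$-finite $A$-bimodule $M$.
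\end{theorem}

\begin{proof}
We have $\pi_0(A\otimes A^{\mathrm{op}})=\Zp$ and $\pi_0(\Fp\otimes\Fp)=\Fp$. By the Postnikov tower, a $\pi$-finite bimodule over either $A$ or $\Fp$ is therefore a finite iterated extension of shifts of $\Fp$. By Lemma \ref{lem:trace}(i), it suffices to treat $M=\Fp$. For the same reason, $D(\Fp;N)$ is bounded above for every $\pi$-finite $N$. Now Lemma \ref{lem:trace}(ii) gives
\[
D(A;\Fp)=D(A;\Fp\otimes_{\Fp}\Fp)\simeq D(\Fp;\Fp\otimes_A\Fp).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segal}]
Since $\Fp\simeq R/I$ is a finite $R$-module, $\Fp\otimes_R\Fp$ is $\pi$-finite. By Recollection \ref{rec:smith}, Lemma \ref{lem:em} and the thick subcategory theorem, $F\otimes R$ is $\pi$-finite. By exactness, the fiber of $F\otimes\varphi$ is $F\otimes D(R;R)\simeq D(R;F\otimes R)$. Apply Theorem \ref{thm:general-segal}.
\end{proof}

\section{The Detection Theorem}\label{sec:detect}

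\subsection{Background: The Homology of $\THH$}

For a spectrum with $S^1$-action, let $\sigma$ be the degree one operator on homology given by the fundamental class of $S^1$. It is a derivation when $S^1$ acts by ring maps. Let $\bar\xi_i$ and $\bar\tau_i$ be the conjugate Milnor generators of $\mathcal A_*$, of degrees $2p^i-2$ and $2p^i-1$. At $p=2$ these symbols stand for the classes usually written $\bar\xi_i^2$ and $\bar\xi_{i+1}$. For the rest of the paper, put
\[
m=2p^{n+1}-1 .
\]

\begin{recollection}\label{rec:ar}
By Lemma \ref{lem:em}, $H_*R$ is the subalgebra of $\mathcal A_*$ generated by all the $\bar\xi_i$ and by the $\bar\tau_i$ with $i>n$. In degrees less than $m$ it is spanned by monomials in $\bar\xi_1,\dots,\bar\xi_{n+1}$, and $H_mR$ is spanned by $\bar\tau_{n+1}$. For an $\E_3$-ring with this homology, the B\"okstedt spectral sequence gives
\[
H_*\THH(R)=H_*R\otimes\Lambda(\lambda_1,\dots,\lambda_{n+1})\otimes\Fp[\mu],\qquad\lambda_i=\sigma\bar\xi_i,\quad\mu=\sigma\bar\tau_{n+1}
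\]
\cite[Theorem 5.12]{anr}. In $H_*\THH(\Fp)$ we have $\sigma\bar\tau_i=(\sigma\bar\tau_0)^{p^i}$, and $\sigma\bar\tau_0$ is the Hurewicz image of $\mu_0$ up to a unit \cite[\S5]{anr}.
\end{recollection}

\subsection{Proof of Theorem \ref{thm:detect}}

We regard $R$ as an $\E_3$-$\MU$-algebra using Recollection \ref{rec:bp}, and put
\[
B=\THH(R/\MU),\qquad L=\THH(\Fp/\MU),\qquad v=v_{n+1}.
\]
Then $\THH(R)\to B\to L$ are $S^1$-equivariant maps of $\E_2$-rings. We view $B$ and $L$ as $\BP$-modules with $S^1$-action through $\BP\to\MU_{(p)}$.

The ring $\pi_*R$ is a quotient of $\pi_*\MU_{(p)}$ by a regular sequence of even elements. Its derived Hochschild homology over $\pi_*\MU_{(p)}$ is therefore a divided power algebra over $\pi_*R$ on classes of even total degree. So the spectral sequence given by the Whitehead filtrations of $\MU$ and $R$ collapses, and $\pi_*B$ is even and free over $\pi_*R$. In particular $B/I$ is even, with homotopy $(\pi_*B)/I$.

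Let $t\in\pi_{-2}\MU^{hS^1}$ be the complex orientation. If $N$ is an even $\MU$-module with $S^1$-action, its homotopy fixed point spectral sequence collapses. So $t$ acts injectively on $\pi_*N^{hS^1}$, with quotient $\pi_*N$. Since $v$ is zero in $\pi_*R$, and hence in $\pi_*B$, we can write
\[
v=tu\quad\text{in }\pi_*B^{hS^1}.
\]

\begin{lemma}\label{lem:u}
The image of $u$ in $\pi_*L$ is nonzero.
\end{lemma}

\begin{proof}
Suppose not. Then $v$ is divisible by $t^2$ in $\pi_*L^{hS^1}$, so it vanishes in the homotopy of
\[
\lim_{\mathbb CP^1}L=\mathrm{fib}\big(L\to\Sigma^{-1}L\big).
\]
The map displayed here induces $\pm\sigma$ on homology. The unit of $\lim_{\mathbb CP^1}L$ thus extends over $\BP/v$. We obtain a unital $\BP$-module map $\BP/v\to L$ whose image in homology is killed by $\sigma$.

Since $L$ is even, there is only one unital $\BP$-module map $\BP/v\to L$ up to homotopy. So ours factors as $\BP/v\to R\to\THH(R)\to L$. The first map is an isomorphism on $H_m$, and hence $\sigma\bar\tau_{n+1}=0$ in $H_*L$.

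By Recollection \ref{rec:ar}, this class is a unit times the Hurewicz image of $\mu_0^{p^{n+1}}\in\pi_*L$. That element is nonzero by Lemma \ref{lem:poly}, and the Hurewicz map of an $\Fp$-module is injective. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
The ring $\pi_*L$ is a domain in which $I$ vanishes. By Lemma \ref{lem:u}, every power of $u$ has nonzero image in $(\pi_*B)/I=\pi_*(B/I)$. As $t$ acts injectively on $\pi_*(B/I)^{hS^1}$, the classes $v^j\cdot1=t^ju^j\cdot1$ in this module are all nonzero. Therefore
\[
W\otimes_\BP B^{hS^1}\ne0,\qquad\text{where }W=(\BP/I)[v^{-1}].
\]
The bar construction computing this tensor product shows that $W\otimes B^{hS^1}\neq0$. Finally, $W$ has the same Bousfield class as $K(n+1)$ \cite[Theorem 2.1]{rav84}.
\end{proof}

\section{Canonical Vanishing}\label{sec:canvan}

Fix a finite complex $F$ of type $n+2$ whose cohomology is free over $E(n+1)$, as in Recollection \ref{rec:smith}. Put
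\[
T=\THH(R),\qquad X=F\otimes T,\qquad V=H_*F .
\]
The ring spectrum $\End(F)=F\otimes\mathbb DF$ has homology $\End(V)$. Its cohomology is also free over $E(n+1)$, since over a Hopf algebra the tensor product of a free module with any module is free.

\subsection{Construction of the Self-Map}

\begin{lemma}\label{lem:e}
There is a class $e\in\pi_m(\End(F)\otimes R)$ whose Hurewicz image
\[
\sum_{j\ge0}e_j,\qquad e_j\in\End(V)_{m-j}\otimes H_jR,
\]
has $e_m$ equal to a unit times $\mathrm{id}_V\otimes\bar\tau_{n+1}$.
\end{lemma}

\begin{proof}
Let $R'=\BP/(v_{n+2},v_{n+3},\dots)$, so that there is a cofiber sequence
\[
\Sigma^{m-1}R'\xrightarrow{\,v_{n+1}\,}R'\longrightarrow R\xrightarrow{\ \partial\ }\Sigma^mR' .
\]
By Lemma \ref{lem:em}, the Hurewicz map of $\End(F)\otimes R'$ is injective. Since $v_{n+1}$ acts by zero on homology, it kills the unit class $1\in\pi_0(\End(F)\otimes R')$. So there is a class $e$ with $\partial e=1$. Passing to homology gives $\partial_*e_m=\pm\,\mathrm{id}_V\otimes1$. The groups $H_mR$ and $H_0R'$ are one-dimensional, the first being spanned by $\bar\tau_{n+1}$, and the claim follows.
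\end{proof}

\begin{construction}\label{con:z}
The spectrum $E=\End(F)\otimes T$ is a ring with $S^1$-action, and $X$ is an equivariant $E$-module. View $e$ in $\pi_mE$ using $R\to T$. Let $z\in\pi_{m+1}E^{hS^1}$ be its image under the transfer
\[
\Sigma E\to\Sigma E_{hS^1}\xrightarrow{\mathrm{Nm}}E^{hS^1}.
\]
Multiplication by $z$ is an $S^1$-equivariant map $\Sigma^{m+1}X\to X$, which we also call $z$.
\end{construction}

\subsection{Proof of Theorem \ref{thm:canvan}}

\begin{lemma}\label{lem:inj}
The map $z$ is injective on $H_*X=V\otimes H_*T$.
\end{lemma}

\begin{proof}
The transfer followed by $E^{hS^1}\to E$ induces $\pm\sigma$ on homology. So $z$ acts on $V\otimes H_*T$ by the element
\[
\sum_j\pm(1\otimes\sigma)e_j\in\End(V)\otimes H_*T .
\]
Let $J=(\lambda_1,\dots,\lambda_{n+1})\subseteq H_*T$. This ideal is nilpotent, so it suffices to prove injectivity on each $V\otimes J^r/J^{r+1}$. By Recollection \ref{rec:ar}, the terms of the sum act there as follows.
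\begin{itemize}
\item If $j<m$, then $\sigma(H_jR)\subseteq J$, because $\sigma$ is a derivation and $H_jR$ consists of polynomials in $\bar\xi_1,\dots,\bar\xi_{n+1}$. These terms act by zero.
\item The term $j=m$ acts by a unit times $\mu$, by Lemma \ref{lem:e}.
\item If $j>m$, the term strictly lowers the degree in the factor $V$.
\end{itemize}
Given a nonzero element, consider its component of highest degree in $V$. The map $z$ multiplies this component by a unit times $\mu$, and no other term contributes in that degree. Since $\mu$ acts injectively on $J^r/J^{r+1}$, the result is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canvan}]
The class $z$ is in the image of the norm, so it maps to zero in $\pi_*E^{tS^1}$. The Tate construction is lax symmetric monoidal, compatibly with $\can$ \cite[\S I.4]{ns}. So the action of $E^{hS^1}$ on $X^{tS^1}$ factors through $E^{tS^1}$, and $z$ induces zero on $\pi_*X^{tS^1}$.

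By Lemma \ref{lem:em}, $F\otimes R$ is a finite sum of shifts of $\Fp$. Since $T$ is an $R$-module, $X$ is a retract of $(F\otimes R)\otimes T$, and so is also a sum of shifts of $\Fp$. Thus $\pi_*X$ injects into $H_*X$, and $z$ is injective on $\pi_*X$ by Lemma \ref{lem:inj}.

Write $\mathcal P(-)$ for the Poincar\'e series in a variable $x$. For $Y=X$ and for $Y=F\otimes R$ we have $\mathcal P(\pi_*Y)=\mathcal P(H_*Y)/\mathcal P(\mathcal A_*)$. So Recollection \ref{rec:ar} gives
\[
\mathcal P(\pi_*X)=\mathcal P\big(\pi_*(F\otimes R)\big)\cdot\frac{\prod_{i=1}^{n+1}(1+x^{2p^i-1})}{1-x^{m+1}} .
\]
As $z$ is injective of degree $m+1$, the Poincar\'e series of $\pi_*(X/z)$ is $(1-x^{m+1})\mathcal P(\pi_*X)$. This is a Laurent polynomial, so $X/z$ is $\pi$-finite.
\end{proof}

\end{document}
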